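\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,mathtools,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{exmp}[equation]{Example}

\newcommand*{\C}{\mathbb C}
\newcommand*{\R}{\mathbb R}
\newcommand*{\Q}{\mathbb Q}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\Alg}{\mathcal A}
\newcommand*{\Ray}{\mathcal R}
\newcommand*{\dd}{\mathrm d}
\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Meyer wavelets for irrational dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let \(A\) be an expansive real matrix.  Like Alcides Buss and Ralf
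  Meyer, we separate measurable fields of Hilbert spaces from their
  continuous structures.  We study orthonormal wavelet bases
  for~\(A\) with smooth, compactly supported Fourier transforms.  We
  decide whether they exist for all~\(A\) in dimension two, and in higher
  dimensions for all~\(A\) with a rational power.

  In contrast to dimension one, many irrational matrices admit such
  bases.  Some of them do not even have a rational power.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let \(A\) be a real \(n\times n\)-matrix whose eigenvalues have absolute
value greater than~\(1\).  We call~\(A\) a \emph{dilation}, and we call it
\emph{rational} if all its entries are.  A \emph{wavelet} for~\(A\) is a
finite set \(\Psi\subseteq L^2(\R^n)\) such that the functions
\begin{equation}
  \label{eq:affine}
  \abs{\det A}^{j/2}\,\psi(A^jx-k),
  \qquad j\in\Z,\ k\in\Z^n,\ \psi\in\Psi,
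\end{equation}
form an orthonormal basis.  It is a \emph{Meyer wavelet}, after Yves
Meyer, if all the Fourier transforms~\(\hat\psi\) are smooth and compactly
supported.  Every dilation has a wavelet whose Fourier transform is a
characteristic function~\cite{DLS}.  But such wavelets decay slowly.

Consider first the case \(n=1\).  Pascal Auscher constructed Meyer
wavelets for rational dilations~\cite{Auscher}, and Ingrid Daubechies
asked whether an irrational dilation can have a wavelet that is well
localized in time and frequency~\cite{Daubechies}.  Chui and Shi excluded
this for dilations without a rational power~\cite{ChuiShi}.  Marcin Bownik
finished the one-dimensional case, and he later treated rational dilations
in all dimensions:

\begin{thm}[\cite{BownikD,BownikR}]
  \label{thm:Bownik}
  An irrational number \(A>1\) has no wavelet consisting of Schwartz
  functions.  A rational dilation on~\(\R^n\) always has a Meyer wavelet.
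\end{thm}

Integer dilations in the plane had been handled in~\cite{BownikSpeegle},
and the obstruction of Chui and Shi is extended to~\(\R^n\)
in~\cite{BownikMSF}.  Two questions remain for \(n\ge2\):
\begin{enumerate}[(I)]
\item Can an irrational dilation have a well localized wavelet?
\item Which dilations have one?
\end{enumerate}
The first is the question of Daubechies in higher dimensions.  The second
is among the open problems collected by Bownik and
Rzeszotnik~\cite{BownikRz}.

We show that the answer to~(I) is yes for every \(n\ge2\), and we
answer~(II) completely for Meyer wavelets in the plane.  Let~\(B\) be the
transpose of~\(A\), and put
\begin{equation}
  \label{eq:QJ}
  Q_j\defeq B^j\Q^n,\qquad
  J\defeq\{j\in\Z\mid Q_0\cap Q_j\neq\{0\}\}.
\end{equation}
If \(n\ge2\) and some positive power of~\(A\) is rational, then~\(A\) has
a Meyer wavelet if and only if~\(J\) generates the group~\(\Z\)
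(Theorem~\ref{thm:power}).  For instance, the diagonal matrix with entries
\(\sqrt2\) and~\(\sqrt[3]2\) has a Meyer wavelet, although neither entry
has one.  We know of no earlier example with an irrational dilation.

In the plane, there is exactly one more source of Meyer wavelets.  Four of
the rational planes~\(Q_j\) may be parallel to the faces of a tetrahedron
in~\(\R^2\), viewed as a vector space over~\(\Q\).  Such a tetrahedron has
a \emph{weight}, which is a rational number.  Our main theorem says that a
Meyer wavelet exists if and only if~\(J\) generates~\(\Z\) and there is a
rational power of~\(A\) or a tetrahedron of non-zero weight
(Theorem~\ref{thm:main}).  The second case occurs for dilations related to
cubic numbers (see \S\ref{sec:cubic}).

Our point of view parallels the work of Buss and Meyer~\cite{BussMeyer} on
spectral decompositions of Abelian group actions.  There a
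square-integrable representation only provides a \emph{measurable} field
of Hilbert spaces.  A \emph{continuous} structure on it is extra data,
namely, a space of vectors whose Gram operators lie in a crossed product.
Dimension functions may obstruct such a structure, and Chern classes
distinguish different ones.  Similarly, we replace a wavelet by its Gram
operator, a projection in \(C_0(\R^n)\rtimes\Z^n\).  Measurable fields of
projections with the required properties always exist.  We find the
obstructions to making them continuous, and we show that there are no
others.  Hilbert modules were applied to wavelets for integer dilations by
Packer and Rieffel~\cite{PackerRieffel}.

We do not settle~(II) for \(n\ge3\) if no power of~\(A\) is rational, and
we do not minimize the size of~\(\Psi\).  Most of our obstructions apply to
all wavelets with mild regularity.  The exception is that we exclude
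tetrahedra of weight zero only for Meyer wavelets.

\section{Preliminaries}
\label{sec:prelim}

From now on, \(n\ge2\).  We write \(X\defeq\R^n\setminus\{0\}\),
\(b\defeq\abs{\det B}\), and \(M\defeq\sum_jQ_j\); the group~\(M\) is
countable.  We fix a Euclidean norm and \(\beta>1\) with
\(\abs{B\xi}\ge\beta\abs\xi\) for all~\(\xi\).  The Fourier transform is
\(\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\,\dd x\).

\subsection{Regular wavelets and their Gram operators}

\begin{defn}
  \label{def:regular}
  A wavelet~\(\Psi\) is \emph{regular} if, for each \(\psi\in\Psi\), the
  function~\(\hat\psi\) is continuous and the series
  \[
  \sum_{m\in\Z^n}\abs{\hat\psi(\xi+m)}^2,\qquad
  \sum_{j\in\Z}\abs{\hat\psi(B^j\xi)}^2
  \]
  converge locally uniformly on \(\R^n\) and~\(X\), respectively.
\end{defn}

In the language of~\cite{BussMeyer}, \(\hat\psi\) belongs to the dense,
complete, relatively continuous subspaces for the proper actions of
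\(\Z^n\) on~\(\R^n\) and of \(\Z\) on~\(X\).

A \emph{kernel} is a function on the pairs \((\xi,\eta)\) with
\(\eta-\xi\in M\).  It defines a matrix on each coset of~\(M\), and we
multiply kernels as matrices.  We refer to the points of~\(\R^n\) as
\emph{sites}.  Let \((Da)(\xi,\eta)\defeq a(B^{-1}\xi,B^{-1}\eta)\).  The
Gram operator of~\(\Psi\) is the kernel
\[
p(\xi,\eta)\defeq\sum_{\psi\in\Psi}\hat\psi(\xi)\overline{\hat\psi(\eta)}
\quad\text{if \(\eta-\xi\in\Z^n\)},\qquad
p(\xi,\eta)\defeq0\quad\text{otherwise}.
\]
We put \(p_j\defeq D^jp\) and \(\rho_j(\xi)\defeq p_j(\xi,\xi)\).  Thus
\(p_j(\xi,\eta)=0\) unless \(\eta-\xi\in Q_j\).

\begin{thm}[Chui, Czaja, Maggioni, Weiss \cite{CCMW}]
  \label{thm:CCMW}
  The system~\eqref{eq:affine} is a Parseval frame if and only if
  \(\sum_jp_j(\xi,\xi+m)=\delta_{m,0}\) for all \(m\in M\) and almost
  all~\(\xi\).
\end{thm}

The equation for \(m=0\) forces \(\hat\psi(0)=0\) if~\(\hat\psi\) is
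continuous.  Hence wavelets consisting of Schwartz functions are regular.

\begin{lem}
  \label{lem:partition}
  Let~\(\Psi\) be a wavelet.
  \begin{enumerate}[(i)]
  \item For almost all~\(\xi\), the matrices~\(p_j\) are mutually
    orthogonal projections on \(\ell^2((\xi+M)\cap X)\) with sum~\(1\).
  \item If\/~\(\Psi\) is regular, then the vectors
    \(u_\psi(\xi)\defeq(\hat\psi(\xi+m))_m\) in \(\ell^2(\Z^n)\) depend
    continuously on~\(\xi\) and are orthonormal for all~\(\xi\).
  \item If\/~\(\Psi\) is a Meyer wavelet, then each~\(\hat\psi\) vanishes
    near~\(0\), and \textup{(i)} holds for all~\(\xi\).
  \end{enumerate}
\end{lem}

\begin{proof}
  The integer translates of~\(\Psi\) are orthonormal.  Hence so are the
  vectors \(u_\psi(\xi)\) for almost all~\(\xi\).  This gives~(ii) and
  shows that the~\(p_j\) are projections.  Theorem~\ref{thm:CCMW} yields
  \(p_i+p_j\le1\) for \(i\neq j\), and (i) follows.

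  In case~(iii), choose~\(N_0\) so that no two points of
  \(\supp\rho_{-N}\) differ by a non-zero integer vector if \(N\ge N_0\).
  Then \(\rho_0(\xi)\rho_{-N}(\xi)=(p_0p_{-N})(\xi,\xi)=0\).  By
  continuity, \(\rho_i\rho_j=0\) everywhere for \(\abs{i-j}\ge N_0\).  So
  \(\sum_{\abs j<N_0}\rho_j=1\) wherever \(\rho_0>0\).  This is impossible
  near~\(0\) because \(\rho_j(0)=0\).  Now all sums in~(i) are locally
  finite on~\(X\), so that the identities hold everywhere.
\end{proof}

\begin{prop}
  \label{pro:necessary}
  If~\(A\) has a regular wavelet, then~\(J\) generates~\(\Z\), and the
  spaces \(Q_0\cap Q_j\) for \(j\neq0\) span~\(\Q^n\).
\end{prop}

\begin{proof}
  If \(i-j\notin J\), then \(\rho_i\rho_j\) is the diagonal of \(p_ip_j\)
  and hence vanishes.  Let~\(H\) be the group generated by~\(J\).  Then
  \(\sum_{j\in H}\rho_j\) is a non-zero continuous function on~\(X\) with
  values in \(\{0,1\}\).  Since~\(X\) is connected, it equals~\(1\).  So
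  does its dilate \(\sum_{j\in1+H}\rho_j\).  Thus \(1\in H\).

  If the second assertion fails, then by Theorem~\ref{thm:CCMW} there is a
  surjective homomorphism \(w\colon\Z^n\to\Z\) with \(p(\xi,\xi+m)=0\) for
  \(w(m)\neq0\).  Then \(\sum_{w(m)=k}\rho_0(\xi+m)\) is the rank of a
  projection.  It is continuous in~\(\xi\), hence constant, and hence also
  independent of~\(k\).  But its sum over \(k\in\Z\) is~\(\abs\Psi\).
\end{proof}

\subsection{From projections to wavelets}

Let~\(\Alg_j\) be the \(*\)-algebra of kernels~\(a\) for which the
functions \(\xi\mapsto a(\xi,\xi+m)\) lie in \(C_c^\infty(\R^n)\) and
vanish except for finitely many \(m\in Q_j\).  The \emph{support} of~\(a\)
is the closure of the set of sites with a non-zero row or column.  Let
\(e\in\Alg_j\) be a projection and let \(\Lambda\subseteq Q_j\) be a
lattice that contains the relevant vectors~\(m\).  The ranges of~\(e\) on
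the spaces \(\ell^2(\xi+\Lambda)\) form a smooth vector bundle~\([e]\) over
\(\R^n/\Lambda\).  Orthogonal sums of projections give direct sums of
bundles.  Conjugation by a unitary in \(1+\Alg_j\) gives an isomorphic
bundle, once~\(\Lambda\) is fine enough.

\begin{prop}
  \label{pro:to_wavelet}
  Let \(p\in\Alg_0\) be a projection supported in~\(X\) with
  \(\sum_jD^jp=1\) on~\(X\).  If\/~\([p]\) is trivial for some lattice
  \(N^{-1}\Z^n\), then~\(A\) has a Meyer wavelet.
\end{prop}

\begin{proof}
  Since scalars commute with~\(B\), we may replace~\(p\) by
  \(p(\xi/N,\eta/N)\) and assume \(N=1\).  A smooth section of~\([p]\) is
  a function in \(C_c^\infty(\R^n)\).  Define~\(\Psi\) by letting
  the~\(\hat\psi\) be a smooth orthonormal frame.  Its Gram operator
  is~\(p\).  By Theorem~\ref{thm:CCMW}, \eqref{eq:affine} is a Parseval
  frame.  It consists of unit vectors, so it is an orthonormal basis.
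\end{proof}

\begin{exmp}
  \label{exa:box}
  Let \(K\subseteq\R^n\) be compact.  For a sufficiently coarse lattice
  \(\Lambda\subseteq Q_j\), there is a real function
  \(\varphi\in C_c^\infty(\R^n)\) with \(\varphi|_K=1\) and
  \(\sum_{m\in\Lambda}\varphi(\xi+m)^2=1\).  The kernel
  \(G(\xi,\eta)\defeq\varphi(\xi)\varphi(\eta)1_\Lambda(\eta-\xi)\) is a
  projection in~\(\Alg_j\) that acts as the identity on the sites
  in~\(K\).  We call it a \emph{box around~\(K\)}.  The bundle~\([G]\) is
  trivial for every lattice \(\Lambda'\supseteq\Lambda\).  A frame is given
  by the functions \(e^{2\pi ik\cdot\xi}\varphi(\xi)\), where~\(k\) runs
  through representatives of the dual lattice of~\(\Lambda\) modulo that
  of~\(\Lambda'\).  Translates of boxes are boxes.
\end{exmp}

\section{Existence of Meyer wavelets}
\label{sec:existence}

\subsection{Dilations with a rational power}
\label{sec:power}

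\begin{thm}
  \label{thm:power}
  Let \(n\ge2\) and let~\(A^\nu\) be rational for some \(\nu\ge1\).  The
  following are equivalent:
  \begin{itemize}
  \item \(A\) has a Meyer wavelet;
  \item \(A\) has a regular wavelet;
  \item \(J\) generates~\(\Z\).
  \end{itemize}
\end{thm}

We smooth the boundary of a ball by coupling it to a translate of itself,
using rotations as in \cite{CoifmanMeyer,Rieffel}.  A single translation
vector suffices for this.  The rational power provides room for the
translated ball.

\begin{proof}
  By Proposition~\ref{pro:necessary}, it remains to construct a Meyer
  wavelet if~\(J\) generates~\(\Z\).  Choose \(s\ge1\) and integers
  \((k_t)_{t\in\Z}\) with \(k_t-k_{t-1}\in J\) and \(k_{t+s}=k_t+1\).  All
  objects below are chosen for \(0\le t<s\) and extended to \(t\in\Z\) by
  letting~\(B\) raise the index by~\(s\).

  Let \(U_0,\dotsc,U_{s-1}\) be open balls around~\(0\) with strictly
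  increasing radii in \([1,\beta)\).  Then
  \(\overline{U_t}\subseteq U_{t+1}\) for all~\(t\).  Let
  \(\theta_t\colon\R^n\to[0,\pi/2]\) be smooth, equal to~\(\pi/2\)
  on~\(U_t\), and supported in a closed ball \(K_t\subseteq U_{t+1}\)
  around~\(0\).  The open shells \(O_t\defeq U_{t+1}\setminus K_t\) are
  disjoint.  Choose boxes around~\(K_t\) in \(\Alg_{k_{t-1}}\) and
  in~\(\Alg_{k_t}\).

  Put \(h\defeq N\nu s\) for a large integer \(N\ge2\).  Every line
  through~\(0\) meets~\(O_{t-1}\), and \(O_{t-1+h}=B^{N\nu}O_{t-1}\).  So
  for large~\(N\), every such line contains the center of a ball of any
  prescribed radius inside \(O_{t-1+h}\).  Hence there is
  \(m_t\in Q_{k_{t-1}}\cap Q_{k_t}\) such that the translates
  \(G_t\in\Alg_{k_{t-1}}\) and \(G_t'\in\Alg_{k_t}\) of our boxes
  by~\(m_t\) are supported in \(O_{t-1+h}\).

  Let~\(V_t\) be the unitary kernel that rotates the plane spanned by
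  \(\delta_\xi\) and~\(\delta_{\xi+m_t}\) by the angle \(\theta_t(\xi)\)
  for \(\xi\in K_t\) and fixes all other sites.  Put
  \[
  E_t\defeq V_tG_tV_t^*\in\Alg_{k_{t-1}},\qquad
  E_t'\defeq V_tG_t'V_t^*\in\Alg_{k_t}.
  \]
  Both boxes are~\(1\) on \(K_t+m_t\) and~\(0\) on~\(K_t\).  Therefore,
  \(E_t\) is the identity on~\(U_t\), and
  \[
  F_t\defeq E_t-G_t=E_t'-G_t'.
  \]

  The projections \(E_{t+1}\) and~\(G_t'\) have disjoint supports.  The
  range of~\(E_t'\) lies in the span of the range of~\(G_t'\) and the sites
  in \(K_t\subseteq U_{t+1}\).  Thus \(E_t'\le E_{t+1}+G_t'\).  The
  difference \(E_{t+1}+G_t'-E_t'\) is the identity on~\(O_t\), which
  contains the support of \(G_{t+1-h}\).  This box lies in~\(\Alg_{k_t}\)
  because \(k_{t-h}=k_t-N\nu\) and~\(B^\nu\) is rational.  Hence
  \[
  P_t\defeq E_{t+1}+G_t'-E_t'-G_{t+1-h}
  =(F_{t+1}-F_t)+(G_{t+1}-G_{t+1-h})
  \]
  is a projection in~\(\Alg_{k_t}\).  It is supported in~\(X\), and the
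  first formula shows that~\([P_t]\) is stably trivial.

  The second formula telescopes.  On a compact subset of~\(X\), we have
  \(F_t=1\) for \(t\gg0\), \(F_t=0\) for \(t\ll0\), and \(G_t=0\) for
  \(\abs t\gg0\).  So \(\sum_tP_t=1\) on~\(X\), and the~\(P_t\) are
  mutually orthogonal.  The finite sum \(p\defeq\sum_{k_t=0}P_t\) is a
  projection in~\(\Alg_0\) with \(\sum_jD^jp=1\).  The rank of~\([p]\) is
  \(\int p(\xi,\xi)\,\dd\xi\) divided by the covolume of the lattice, so it
  exceeds~\(n\) for a fine lattice.  A stably trivial complex vector bundle
  of rank at least~\(n\) over an \(n\)-manifold is
  trivial~\cite{Husemoller}.  Proposition~\ref{pro:to_wavelet} applies.
\end{proof}

\subsection{The main theorem}
\label{sec:main}

For the rest of this section, \(n=2\).

\begin{defn}
  \label{def:tetra}
  A \emph{tetrahedron} for~\(A\) consists of points
  \(a_0,\dotsc,a_3\in\R^2\) that are affinely independent over~\(\Q\) and
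  integers \(j_0,\dotsc,j_3\), such that \(a_k-a_l\in Q_{j_i}\) whenever
  \(k,l\neq i\).  Orient the four faces coherently, and let~\(\Delta_i\) be
  the signed area in~\(\R^2\) of the face opposite to~\(a_i\).  The
  \emph{weight} of the tetrahedron is
  \[
  \kappa\defeq\sum_{i=0}^3 b^{-j_i}\Delta_i.
  \]
\end{defn}

Let \(v_j\in\bigwedge^2_\Q M\) be the exterior product of a positively
oriented basis of \(B^j\Z^2\).  Four of the planes~\(Q_j\) come from a
tetrahedron if and only if they lie in a rational vector space of
dimension three and no three of them share a line.  The bivector of the
\(i\)th face is \(r_iv_{j_i}\) with \(r_i=b^{-j_i}\Delta_i\in\Q\).  Thus
\begin{equation}
  \label{eq:weight}
  \sum r_iv_{j_i}=0,\qquad \kappa=\sum r_i.
\end{equation}
The first equation determines the~\(r_i\) up to a common factor.

\begin{thm}
  \label{thm:main}
  A dilation~\(A\) on~\(\R^2\) has a Meyer wavelet if and only if~\(J\)
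  generates~\(\Z\) and one of the following holds:
  \begin{enumerate}[(a)]
  \item some positive power of~\(A\) is rational;
  \item there is a tetrahedron for~\(A\) with non-zero weight.
  \end{enumerate}
  If there is neither a rational power nor a tetrahedron, then~\(A\) has no
  regular wavelet.
\end{thm}

By Proposition~\ref{pro:necessary} and Theorem~\ref{thm:power}, we may
assume during the proof that~\(J\) generates~\(\Z\) and that \emph{no
positive power of~\(A\) is rational}.  Then the planes~\(Q_j\) are pairwise
different, and \(\ell_{ij}\defeq Q_i\cap Q_j\) is a rational line for
\(0\neq i-j\in J\).

\subsection{Proof of the main theorem: necessity}
\label{sec:necessity}

Let~\(\Psi\) be a regular wavelet.  Consider a coset of~\(M\) on which
Lemma~\ref{lem:partition}.(i) holds.  We call~\(j\) a \emph{color} of the
site~\(\xi\) if \(\rho_j(\xi)>0\).  Two different sites \(\xi,\eta\) are
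\emph{linked} if some \(p_j(\xi,\eta)\) is non-zero.  The connected
components of the resulting graph are the \emph{clusters}.  A site is
\emph{singular} if the planes~\(Q_j\) of its colors contain no common line.
Let \(T(\xi)\) be the sum of these planes.

\begin{lem}
  \label{lem:clusters}
  A cluster without singular sites lies in a coset of a rational line.  In
  any other cluster, all sites are singular, \(T(\xi)\) is a fixed space of
  dimension three, and the cluster lies in a coset of it.  In this case,
  the plane of each color in the cluster meets the planes of the other
  colors in at least three different lines.
\end{lem}

\begin{proof}
  The planes of two colors of a site intersect, as in the proof of
  Proposition~\ref{pro:necessary}.  If \(p_i(\eta,\xi)\neq0\) and
  \(\eta\neq\xi\), then \(p_k(\eta,\xi)\neq0\) for some \(k\neq i\) because
  \(\sum p_j=1\).  Then \(i\) and~\(k\) are colors of both sites, and
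  \(\eta-\xi\) spans~\(\ell_{ik}\).  So all links at a non-singular site
  lie in one rational line.  This proves the first assertion.

  Let~\(\xi\) be singular and let \(i\neq k\) be two of its colors.  There
  is a color~\(j\) of~\(\xi\) with \(\ell_{ik}\not\subseteq Q_j\).  Any
  such~\(Q_j\) meets \(Q_i\) and~\(Q_k\) in different lines, so it lies in
  \(Q_i+Q_k\).  The plane of any remaining color is spanned
  by~\(\ell_{ik}\) and a line in~\(Q_j\).  Hence \(T(\xi)=Q_i+Q_k\).

  Now let~\(i\) be any color of~\(\xi\).  Since \(0<\rho_i(\xi)<1\), there
  is \(\eta\neq\xi\) with \(p_i(\eta,\xi)\neq0\).  Take any such~\(\eta\),
  and choose \(k\) and~\(j\) as above.  In
  \[
  0=(p_ip_j)(\eta,\xi)
  =\sum_{\zeta\in\xi+\ell_{ij}}p_i(\eta,\zeta)\,p_j(\zeta,\xi),
  \]
  the term \(\zeta=\xi\) is non-zero.  Hence so is a term with
  \(\zeta\neq\xi\).  The sites \(\xi,\eta,\zeta\) are pairwise linked, and
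  their differences span three different lines in~\(Q_i\).  Each of these
  lines lies in the plane of another color of the cluster.
  Moreover, \(\eta\) has links in two directions, so it is singular, and
  \(T(\eta)=Q_i+Q_k=T(\xi)\).  The assertions follow.
\end{proof}

\begin{lem}
  \label{lem:alpha}
  Let~\(\mathcal C\) be a non-empty set of integers whose planes lie in a
  space~\(T\) of dimension three.  Assume that each of these planes meets
  the others in at least three different lines.  Then there is a
  tetrahedron.  If all tetrahedra have weight zero, then there is a unique
  linear map \(\alpha\colon\bigwedge^2T\to\Q\) with \(\alpha(v_j)=1\) for
  all \(j\in\mathcal C\).
\end{lem}

\begin{proof}
  The~\(v_j\) define distinct points in the projective plane of
  \(\bigwedge^2T\).  Each is joined to the others by at least three lines.
  Tetrahedra correspond to \emph{quadrangles}, that is, to four points of
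  which no three are collinear.  Choose non-collinear points
  \(x_1,x_2,x_3\).  A point off the sides of this triangle gives a
  quadrangle.  If there is none, then the third lines through \(x_1\)
  and~\(x_2\) yield further points on \(x_2x_3\) and on \(x_1x_3\).  These
  form a quadrangle with \(x_1\) and~\(x_2\).

  Let \(x_1,\dotsc,x_4\) be a quadrangle and let all weights vanish.
  By~\eqref{eq:weight}, there is a unique~\(\alpha\) that is correct at
  these four points.  Put \(e(rv_j)\defeq r(1-\alpha(v_j))\).  If four
  vectors~\(w\) with sum zero represent a quadrangle, then
  \(\sum e(w)=0\).  So if~\(e\) vanishes at three points of a quadrangle,
  it vanishes at the fourth.  This gives \(e=0\) except possibly at the
  three diagonal points of \(x_1,\dotsc,x_4\).

  Suppose that the diagonal point \(x_5=x_1x_2\cap x_3x_4\) occurs.  There
  is a point~\(x_6\) off these two lines.  If~\(x_6\) is not a diagonal
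  point, then \(x_5,x_6,x_k,x_l\) is a quadrangle for suitable
  \(k\in\{1,2\}\) and \(l\in\{3,4\}\), and we are done.  Otherwise, we may
  assume \(x_6=x_1x_3\cap x_2x_4\).  Choose representatives with
  \(w_1+\dotsb+w_4=0\), \(w_5=w_1+w_2\), and \(w_6=w_1+w_3\).  The
  relations \(w_5+w_6=w_1-w_4\) and \(w_5-w_6=w_2-w_3\) belong to
  quadrangles.  Hence \(e(w_5)\pm e(w_6)=0\) and \(e(w_5)=0\).
\end{proof}

\begin{prop}
  \label{pro:winding}
  If~\(A\) has a regular wavelet, then it has a tetrahedron.
\end{prop}

\begin{proof}
  Otherwise, almost all sites are non-singular by the last two lemmas.  By
  continuity, \(p(\xi,\xi+m)\,p(\xi,\xi+m')=0\) for all~\(\xi\) and all
  linearly independent \(m,m'\in\Z^2\).  So the projection onto the span
  of the vectors \(u_\psi(\xi)\) is block diagonal for a partition
  of~\(\Z^2\) into collinear sets.

  Identify \(\R^2\) with~\(\C\), with its usual absolute value.
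  Choose~\(z\) on no line through two points of~\(\Z^2\), and let
  \(h(m)\defeq(m-z)/\abs{m-z}\).  On each block, \(h\) takes values in an
  open half-plane bounded by a line through~\(0\).  Hence the matrix
  \(H(\xi)\defeq(\langle u_\psi(\xi),hu_{\psi'}(\xi)\rangle)_{\psi,\psi'}\)
  is invertible for all \(\xi\in\R^2\).  By regularity, the mass of
  \(u_\psi(\xi)\) on \(\{m\mid\abs{\xi+m}>r\}\) tends to~\(0\) for
  \(r\to\infty\), uniformly in~\(\xi\).  Thus
  \(H(\xi)+(\xi/\abs\xi)\cdot1\to0\) for \(\abs\xi\to\infty\).  So
  \(\det H\) has winding number~\(\abs\Psi\) on a large circle and no zero
  inside it, a contradiction.
\end{proof}

The next proof is the Chern--Simons argument for a closed graded trace
(compare~\cite{Connes}).

\begin{prop}
  \label{pro:weight}
  If~\(A\) has a Meyer wavelet, then it has a tetrahedron of non-zero
  weight.
\end{prop}

\begin{proof}
  Assume that all weights vanish.  Lemma~\ref{lem:clusters} now applies to
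  all sites in~\(X\).  Let~\(X_T\) be the set of singular sites with
  \(T(\xi)=T\).  These sets are open because colors persist under small
  perturbations.  They are disjoint and form a locally finite family.
  Lemma~\ref{lem:alpha} for the colors occurring in~\(X_T\) gives a
  functional~\(\alpha_T\).  Put \(\alpha_\xi\defeq\alpha_T\) on~\(X_T\) and
  \(\alpha_\xi\defeq0\) at non-singular sites.  This family is
  \(B^2\)-invariant because \(B^2v_j=v_{j+2}\).

  Let \(M_\R\defeq M\otimes_\Q\R\).  We consider kernels on~\(X\) with
  values in the complexified exterior algebra of \((\R^2)^*\oplus M_\R\),
  which is bigraded.  Let~\(\dd'\) be the exterior derivative of the
  functions \(\xi\mapsto a(\xi,\xi+m)\), and let
  \((\dd''a)(\xi,\eta)\defeq(\eta-\xi)\wedge a(\xi,\eta)\) with
  \(\eta-\xi\in M_\R\).  Then \(\dd\defeq\dd'+\dd''\) is a graded
  derivation with \(\dd^2=0\).  Put
  \[
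  \vartheta\defeq\sum p_j\,\dd p_j=-\sum(\dd p_j)p_j.
  \]
  We compute \(\dd\vartheta+\vartheta^2=\sum\dd p_j(1-p_j)\dd p_j=\sum
  p_j(\dd p_j)^2\), so that
  \begin{equation}
    \label{eq:curvature}
    (\dd\vartheta+\vartheta^2)^2=\sum_jp_j(\dd p_j)^4.
  \end{equation}

  Let~\(w\) be a product of kernels \(p_j\) and~\(\dd p_j\).  Its diagonal
  \(w(\xi,\xi)\) is a sum over closed paths of sites starting at~\(\xi\).
  The derivative of a smooth function vanishes almost everywhere on its
  zero set.  So for almost all~\(\xi\), only paths in the cluster
  of~\(\xi\) contribute.  For the component of bidegree \((1,2)\), this
  holds for \emph{all}~\(\xi\): only one step is differentiated, and a
  closed path stays connected if we delete one step.  Whenever only paths
  in the cluster contribute, the coefficients in \(\bigwedge^2M_\R\) lie in
  \(\bigwedge^2T(\xi)_\R\) if~\(\xi\) is singular, and they vanish
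  otherwise.

  The quotient \(X/B^2\) is a closed oriented surface.  For~\(w\) of degree
  four in the algebra generated by \(\vartheta\) and~\(\dd\vartheta\), we
  may therefore define
  \[
  \tau(w)\defeq\int_{X/B^2}\alpha_\xi\bigl(w(\xi,\xi)^{(2,2)}\bigr).
  \]
  This is a graded trace.  Indeed, \(\tau(ww')\) is the integral of
  \(\alpha_\xi(w(\xi,\eta)\wedge w'(\eta,\xi))\) over the pairs
  \((\xi,\eta)\) modulo~\(B^2\), and \(\alpha_\xi=\alpha_\eta\) for almost
  all contributing pairs.

  We claim that \(\tau(\dd w)=0\) if~\(w\) has degree three.  Extend
  \(\alpha_T\) to \(\bigwedge^2M_\R\).  The smooth \(1\)-form
  \(\alpha_T(w(\xi,\xi)^{(1,2)})\) vanishes on the boundary of~\(X_T\),
  which consists of non-singular sites.  Hence
  \(\alpha_\xi(w(\xi,\xi)^{(1,2)})\) is a Lipschitz form on \(X/B^2\).
  Since \(\dd''w\) has zero diagonal, its derivative is almost everywhere
  the integrand of \(\tau(\dd w)\).  Stokes' Theorem proves the claim.

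  It follows that \(\tau\) vanishes on \((\dd\vartheta)^2\), on
  \(\vartheta^2\,\dd\vartheta\), and on~\(\vartheta^4\).  So it vanishes
  on~\eqref{eq:curvature}.  The \((2,2)\)-component of the diagonal of
  \(p_j(\dd p_j)^4\) is \(\omega_j\otimes v_j\) for a \(2\)-form
  \(\omega_j\).  This form vanishes almost everywhere outside the singular
  sites with color~\(j\), and there \(\alpha_\xi(v_j)=1\).  Thus
  \begin{equation}
    \label{eq:zero}
    \int_{\R^2}\omega_0+\int_{\R^2}\omega_1=0.
  \end{equation}

  Finally, we compute these integrals.  For
  \((\xi,x)\in\R^2/\Z^2\times\R^2/\Z^2\), let \(q(\xi,x)\) be the projection
  on \(\ell^2(\xi+\Z^2)\) with entries
  \(e^{2\pi i(\eta'-\eta)\cdot x}p(\eta,\eta')\).  Then
  \[
  \tr\bigl(q(\dd q)^4\bigr)
  =(2\pi i)^2\sum_{\eta\in\xi+\Z^2}\omega_0(\eta)\wedge\dd x_1\wedge\dd x_2.
  \]
  The range of~\(q\) is spanned by the vectors
  \(\eta\mapsto e^{-2\pi i\eta\cdot x}\hat\psi(\eta)\).  So it is the sum
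  of \(\abs\Psi\) copies of the Poincar\'e line bundle, whose Chern class
  \(\pm\sum\dd\xi_k\wedge\dd x_k\) has non-zero square.  Chern--Weil theory
  gives \(\int\omega_0=c\abs\Psi\) with a universal constant \(c\neq0\).
  The same computation in a positively oriented basis of \(B\Z^2\) gives
  \(\int\omega_1=c\abs\Psi\).  This contradicts~\eqref{eq:zero}.
\end{proof}

\subsection{Proof of the main theorem: sufficiency}
\label{sec:sufficiency}

Fix a tetrahedron with \(\kappa\neq0\).  Applying a power of~\(B\) and
renumbering, we arrange \(0=j_0<j_1<j_2<j_3\).  We first construct a
measurable field of projections by coloring the plane.  Then we adjust its
rank functions, and finally we make it smooth.

Choose a finite set \(J_+\subseteq J\) of positive integers that
generates~\(\Z\) and contains all \(j_l-j_k\) for \(k<l\).  Two colors
\(i,j\) are \emph{adjacent} if \(\abs{i-j}\in J_+\).  This makes~\(\Z\) a
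connected graph.  A segment is \emph{generic} if it is parallel to none of
the countably many lines~\(\ell_{ij}\).  All polygons below have generic
sides.  The group \(\Gamma\defeq\{\pm B^k\}\) acts freely and properly
on~\(X\).

Choose a convex polygon \(U=-U\) that contains \(B^{-1}U\) in its interior,
scaled so that \((1-b^{-1})\abs U=2\abs\kappa\).  Let \(c_0\defeq j\) on the
interior of \(B^jU\setminus B^{j-1}U\).  After a translation, the
points~\(a_k\) lie in a disk on which~\(c_0\) is constant and whose
\(\Gamma\)-translates are disjoint.

Let~\(\oplus\) be the group law of \((\Z/2)^2\) on \(\{0,1,2,3\}\).  Divide
the plane by three generic rays from~\(0\) into sectors \(S_1,S_2,S_3\).
The \emph{standard pattern} gives \(a_k+\xi\) the color \(j_{k\oplus e}\)
for small \(\xi\in S_e\).  If \(\{i,i',k,l\}=\{0,1,2,3\}\), then the
\emph{same} ray separates the colors \(j_i\) and~\(j_{i'}\) at \(a_k\) and
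at~\(a_l\), with the two sides exchanged.  The permutations
\(i\mapsto k\oplus i\) are even.  Hence the cyclic orders of the colors at
the four points are those of the faces of an oriented tetrahedron.  We
number the sectors so that \(\kappa<0\) for this orientation.

\begin{defn}
  \label{def:map}
  A \emph{map} consists of a locally finite, \(\Gamma\)-invariant graph
  in~\(X\) with generic straight edges and a locally constant function~\(c\)
  from its complement to~\(\Z\), such that
  \begin{itemize}
  \item \(c(-\xi)=c(\xi)\) and \(c(B\xi)=c(\xi)+1\);
  \item the colors on the two sides of each edge are adjacent;
  \item \(c\) is the standard pattern near the points~\(a_k\), and all
    vertices outside their \(\Gamma\)-orbits have degree two.
  \end{itemize}
\end{defn}

Let \(\Omega\defeq c^{-1}(0)\).  For \(j\in J_+\), let~\(\Sigma_j\) be the
finite union of the edges between the colors \(0\) and~\(j\), oriented
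with~\(0\) on the left.  Its boundary consists of pairs of an initial
point~\(P\) and a final point~\(P'\) with \(P'-P\in\ell_{0j}\); each pair
is a \(\Gamma\)-translate of a pair \(a_k,a_l\).  Choose linear coordinates
\((x,y)\), depending on~\(j\), such that \(\dd x\wedge\dd y\) is the area
form and \(y=0\) on~\(\ell_{0j}\).  The \emph{defect} of the map is the
family of functions
\[
g_j(t)\defeq\int_{\Sigma_j\cap\{y<t\}}\dd x,\qquad j\in J_+.
\]
They are piecewise linear and continuous.  They are even and compactly
supported because \(\Sigma_j\) is invariant under \(\xi\mapsto-\xi\).  We
write \((\Ray_jf)(t)\defeq\int f(x,t)\,\dd x\).  The boundary of a
polygon~\(W\) contributes \(\Ray_j1_W\) to~\(g_j\).

We repeatedly use the linear functional
\[
\lambda(g)\defeq\sum_{j\in J_+}(1-b^{-j})\int g_j(t)\,\dd t.
\]

\begin{lem}
  \label{lem:area}
  The defect of any map satisfies \(\lambda(g)=\abs\Omega-2\abs\kappa\).
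\end{lem}

\begin{proof}
  We have
  \[
  \int g_j=-\int_{\Sigma_j}y\,\dd x
  =\frac12\int_{\Sigma_j}(x\,\dd y-y\,\dd x)
  +\frac12\sum_{(P,P')}\det(P,P').
  \]
  The boundary of~\(\Omega\) consists of the curves \(\Sigma_j\) and
  \(B^{-j}\Sigma_j\).  So the first terms contribute~\(\abs\Omega\) to
  \(\lambda(g)\).  Let \([a_k,a_l]\) be an edge of the tetrahedron that is
  positively oriented in the face~\(i\) and negatively in the face~\(i'\).
  Together with its negative, it contributes
  \((b^{-j_i}-b^{-j_{i'}})\det(a_k,a_l)\) through the second terms.
  Sorting these by faces gives \(2\sum b^{-j_i}\Delta_i=2\kappa\).
\end{proof}

Let~\(\gamma\) be a loop at~\(0\) in the adjacency graph.  Let
\(\gamma(k,k+j)\) be the number of its steps from \(k+j\) to~\(k\) minus
the number of its steps from \(k\) to \(k+j\).  For a bounded function~\(f\)
of compact support, define
\[
\Theta(\gamma,f)_j\defeq\sum_k\gamma(k,k+j)\,\Ray_j(f\circ B^k).
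\]
Then \(\lambda(\Theta(\gamma,f))=0\) because~\(\gamma\) is closed.  Suppose
that we draw thin parallel bands along the boundary of a small
polygon~\(W\), whose colors run through~\(\gamma\) from the outside to the
inside.  In the limit of zero width, this adds \(\Theta(\gamma,1_W)\) to
the defect.

\begin{lem}
  \label{lem:loops}
  Let~\(g\) be the defect of a map with \(\lambda(g)=0\).  Then~\(g\) is a
  uniform limit of finite sums of terms \(\Theta(\gamma,f)\), where~\(f\) is
  even, bounded, and continuous on~\(X\).  The loops belong to a fixed
  finite set, and the supports of the functions~\(f\) are bounded in terms
  of a bound for the supports of the~\(g_j\).
\end{lem}

\begin{proof}
  Let \(j\neq j_1\).  Write \(g_j=\Ray_jF\) with an even Lipschitz
  function~\(F\) of compact support, and put
  \[
  f\defeq\sum_{r\ge0}(F-F\circ B^j)\circ B^{rjj_1}.
  \]
  This sum is locally finite on~\(X\).  It is bounded because
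  \(F-F\circ B^j\) has compact support and is \(O(\abs\xi)\).  We have
  \(\sum_{k=0}^{j_1-1}f\circ B^{kj}=F\) on~\(X\).  Let~\(\gamma\) go from
  \(0\) to \(jj_1\) in steps of size~\(j_1\) and return in steps of
  size~\(j\).  Then \(\Theta(\gamma,f)_j=g_j\), and the only other non-zero
  component has index~\(j_1\).

  After subtracting these terms, only the component~\(j_1\) is left.  It is
  even and continuous, and it has integral zero because \(\lambda(g)=0\).
  So it is a uniform limit of second derivatives~\(\phi''\) of even
  functions \(\phi\in C_c^\infty(\R)\) with uniformly bounded supports.
  Let~\(\gamma\) be the triangle with vertices \(0,j_1,j_2\).  Choose
  non-zero vectors \(u\in\ell_{0j_2}\) and \(w\in\ell_{j_1j_2}\), and let
  \(f\defeq\partial_u\partial_w\Phi\) with an even function
  \(\Phi\in C_c^\infty(\R^2)\) such that \(\Ray_{j_1}\Phi=\phi\).  Two sides
  of the triangle contribute integrals of~\(f\) along \(u\) and~\(w\),
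  which vanish.  The third side contributes \(\pm y(u)y(w)\phi''\).  Here
  \(y(u)y(w)\neq0\) because different rational lines in the same
  plane~\(Q_i\) are not parallel in~\(\R^2\).
\end{proof}

\begin{lem}
  \label{lem:small_defect}
  There is \(R>0\) with the following property.  For every
  \(\varepsilon>0\) and every compact set \(C\subseteq X\), there are a
  map~\(c\) and a set~\(N\), which is the \(\Gamma\)-orbit of finitely many
  polygons, such that for all \(j\in J_+\):
  \begin{enumerate}[(i)]
  \item \(\abs y\le R\) on~\(\Sigma_j\), and \(\abs{g_j}<\varepsilon\);
  \item \(N\) contains all edges, and \(c=c_0\) outside~\(N\);
  \item \(\Ray_j1_{N\cap C}<\varepsilon\).
  \end{enumerate}
\end{lem}

\begin{proof}
  Fix finitely many generic segments and finitely many
  lines~\(\ell_{ik}\).  A sufficiently thin neighborhood of the segments
  meets all parallels of these lines in sets of uniformly small length.
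  We use this throughout; in particular, it gives~(iii).

  Let~\(W_0\) be a thin polygonal neighborhood of a simple generic arc
  through the points~\(a_k\), inside the disk chosen above.  Draw the edge
  graph of the tetrahedron in~\(W_0\), so that it agrees with the standard
  pattern near the vertices, and color its four faces accordingly.  This is
  possible because the cyclic orders match.  Extend by~\(\Gamma\).  Replace
  the jumps of color along \(\partial W_0\) and~\(\partial U\) by thin bands
  whose colors follow fixed paths in the adjacency graph.  This gives a map
  with \(\abs\Omega\) as close to \(2\abs\kappa\) as we like.  Rescale~\(U\)
  and its bands by a factor close to~\(1\) to achieve
  \(\abs\Omega=2\abs\kappa\).  The defect~\(g\) of the resulting map~\(c_1\)
  satisfies \(\lambda(g)=0\) by Lemma~\ref{lem:area}.  The set
  \(c_1^{-1}(0)\) is bounded independently of \(\varepsilon\) and~\(C\).

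  Apply Lemma~\ref{lem:loops} to approximate~\(-g\).  Each function~\(f\)
  that occurs may be replaced by a finite sum of functions
  \(\pm(1_W+1_{-W})\), where~\(W\) is a small convex polygon with disjoint
  \(\Gamma\)-translates.  Namely, cut off a small neighborhood of~\(0\),
  approximate by a step function, and replace a coefficient
  \(t\in(0,1)\) by fine generic stripes of density~\(t\).  The signs are
  absorbed by reversing loops.  Treat the polygons one after the other.
  Cut each along those edges of~\(c_1\) and those \(\Gamma\)-translates of
  sides of earlier polygons that meet it, prolonged to lines, and shrink
  the pieces slightly.  Then all \(\Gamma\)-translates of the curves
  \(\partial W\) are disjoint from each other and from the edges of~\(c_1\).
  These steps change~\(\Theta\) arbitrarily little.

  Let~\(k\) be the value of~\(c_1\) on~\(\partial W\).  Draw thin bands
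  along~\(\partial W\) whose colors go from \(k\) to~\(0\), run
  through~\(\gamma\), and return to~\(k\) on the same path; extend
  by~\(\Gamma\).  The contributions of the path and its reverse cancel in
  the limit of zero width.  So we get \(\abs{g_j}<\varepsilon\).

  We compose the connecting paths from translates of one path between \(0\)
  and~\(1\).  Then all colors~\(i\) used near \(\xi\in\partial W\) are at
  least \(\min(k,0)\) minus a constant.  Hence \(\abs{B^{-i}\xi}\) is at
  most a constant times \(\max(\abs\xi,\abs{B^{-k}\xi})\).  This is bounded
  independently of \(\varepsilon\) and~\(C\) because
  \(B^{-k}\xi\in c_1^{-1}(0)\).  This yields~\(R\).
\end{proof}

To absorb the remaining defect, we need the colors \(0\) and~\(j\) on all
lines \(y=t\) with \(\abs t\le R\).  We bring them there by moves that do
not change the defect.

Call a site \emph{ordinary} if~\(c_0\) is defined there.  A \emph{relay}
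consists of a finite set of ordinary sites in different \(\Gamma\)-orbits,
initially colored by~\(c_0\), and a finite sequence of \emph{swaps}.  A
swap exchanges the current colors \(i,j\) of two sites; it is allowed if
\(i\) and~\(j\) are adjacent and the sites differ by a vector
in~\(\ell_{ij}\).

\begin{lem}
  \label{lem:relay}
  Any ordinary site can be given any color by a relay.
\end{lem}

\begin{proof}
  Call~\(\xi\) \emph{\(i\)-accessible} if it can be given the color~\(i\) by
  a relay that avoids any prescribed finite set of other \(\Gamma\)-orbits.
  A set is \(i\)-accessible if its ordinary sites are.  We use the
  following rule for adjacent \(i,j\): if~\(\xi\) is \(j\)-accessible and
  \(\xi+\R\ell_{ij}\) contains an \(i\)-accessible open interval,
  then~\(\xi\) is \(i\)-accessible.  To see this, give~\(\xi\) the
  color~\(j\), choose an ordinary site \(\eta\in\xi+\ell_{ij}\) in the
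  interval and in a new orbit, give it the color~\(i\) using only new
  orbits, and swap.

  Let \(c_0(\xi)\) be very negative.  Then there is an increasing path from
  \(c_0(\xi)\) to~\(0\) in the adjacency graph.  Every line through~\(\xi\)
  meets the open set \(c_0^{-1}(i)\) if \(i>c_0(\xi)\).  By the rule,
  \(\xi\) is \(0\)-accessible.  So \(X_r\defeq\{0<\abs\xi<r\}\) is
  \(0\)-accessible for some \(r>0\).

  Applying \(B^{j_1}\) and~\(B^{j_2}\), we see that~\(X_{\beta r}\) is
  \(j_1\)- and \(j_2\)-accessible.  Consider the set of points
  in~\(X_{\beta r}\) with a \(0\)-accessible neighborhood.  By the rule, it
  contains all points of~\(X_{\beta r}\) on any line that meets it and is
  parallel to \(\ell_{0j_1}\) or~\(\ell_{0j_2}\).  These two directions are
  different and~\(X_{\beta r}\) is open and connected.  Hence~\(X_{\beta r}\)
  is \(0\)-accessible.  By induction, so is~\(X\).  Now apply powers
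  of~\(B\).
\end{proof}

\begin{lem}
  \label{lem:reservoirs}
  There are a map and, for each \(j\in J_+\), a vector
  \(m_j\in\ell_{0j}\) and compact sets \(Z_j^0\) and~\(Z_j^j\) of colors
  \(0\) and~\(j\), with the following properties.
  \begin{enumerate}[(i)]
  \item \(Z_j^i=-Z_j^i\), and all the sets \(B^kZ_j^i\) are disjoint.
  \item Paired boundary points of~\(\Sigma_j\) have the same image in the
    cylinder \(Y_j\defeq\R^2/\Z m_j\).  The image of the chain~\(\Sigma_j\)
    is the boundary of a compactly supported step function
    \(d_j\colon Y_j\to\Z\).
  \item Both \(Z_j^0\) and~\(Z_j^j\) contain at least \(\abs{d_j(\zeta)}\)
    sites above almost every \(\zeta\in Y_j\).
  \end{enumerate}
\end{lem}

\begin{proof}
  For each \(j\in J_+\), \(i\in\{0,j\}\), and \(\abs t\le R\), choose a relay
  that gives the color~\(i\) to a site on the line \(y=t\).  Small
  translates of a relay are relays.  By compactness, finitely many relays
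  suffice.  We denote their sets of sites by~\(F_r\) and their target sites
  by~\(\xi_r\).  Each has a label \((j,i)\), a small open neighborhood
  of~\(0\) of allowed translations, and a compact set~\(\mathcal L_r\) of
  lines which the translates of~\(\xi_r\) reach; the sets~\(\mathcal L_r\)
  with a given label cover all lines with \(\abs t\le R\).

  Choose finite unions~\(E_r\) of generic segments of allowed translations,
  such that each line in~\(\mathcal L_r\) crosses a segment of
  \(\xi_r+E_r\) at an interior point, and such that all
  \(\Gamma\)-translates of the sets \(\eta+E_r\) for \(\eta\in F_r\) and
  all~\(r\) are disjoint.  This can be done by induction on~\(r\), since the
  earlier choices forbid only finitely many points on each line.  Thicken
  the~\(E_r\) to unions of polygons.  Then there is \(\varepsilon_0>0\) such
  that, for each label, the union of the sets \(\xi_r+E_r\) meets each line
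  \(y=t\) with \(\abs t\le R\) in length at least~\(4\varepsilon_0\).

  Apply Lemma~\ref{lem:small_defect} with \(C\defeq\bigcup(F_r+E_r)\) and
  \(\varepsilon\defeq\varepsilon_0/\sum\abs{F_r}\).  Remove from~\(E_r\) the
  sets \(N-\eta\) for \(\eta\in F_r\), cut the rest into convex polygons,
  and shrink these slightly.  Perform the swaps of the \(r\)th relay for
  all translations in these polygons, and extend by~\(\Gamma\).  Shrink the
  polygons a little after each swap, so that the new edges are disjoint.
  The result is a map.  The final target polygons and their negatives give
  sets~\(Z_j^i\) as in~(i) that meet each line \(y=t\) with \(\abs t\le R\)
  in length at least~\(2\varepsilon_0\).

  The swaps add to~\(\Sigma_j\) finitely many chains
  \(\partial W-\partial(W+m)\) with \(m\in\ell_{0j}\).  Choose
  \(m_j=(\mu,0)\) with \(\mu>0\) so that \(\Z m_j\) contains these
  vectors~\(m\) and the differences of paired boundary points.  We may
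  take~\(\mu\) arbitrarily small.  The new chains cancel in~\(Y_j\).  So
  the image of~\(\Sigma_j\) is a cycle supported in \(\abs y\le R\).  It is a
  boundary because \(\int_{\Sigma_j}\dd x=0\).  This gives~(ii), with
  \(d_j=0\) for \(\abs y>R\).  By Stokes' Theorem,
  \[
  \int_0^\mu d_j(x,t)\,\dd x=g_j(t).
  \]
  The oscillation of \(d_j(\cdot,t)\) is at most the number of edges
  in~\(\Sigma_j\).  Hence \(\abs{d_j}\le\varepsilon_0/\mu+O(1)\).  The
  sets~\(Z_j^i\) have at least \(2\varepsilon_0/\mu-O(1)\) sites above each
  point with \(\abs y\le R\).  This gives~(iii) for small~\(\mu\).
\end{proof}

The map~\(c\) in Lemma~\ref{lem:reservoirs} defines diagonal
projections~\(p_j\), the characteristic functions of the sets
\(c^{-1}(j)\).  They satisfy
\begin{equation}
  \label{eq:conditions}
  \begin{gathered}
    \sum p_j=1,\qquad Dp_j=p_{j+1},\qquad
    p_j(-\xi,-\eta)=\overline{p_j(\xi,\eta)},\\
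    p_j(\xi,\eta)=0\quad\text{unless \(\eta-\xi\in Q_j\).}
  \end{gathered}
\end{equation}

\begin{prop}
  \label{pro:smoothing}
  There are projections \(p_j\in\Alg_j\) supported in~\(X\) that
  satisfy~\eqref{eq:conditions} on~\(X\).
\end{prop}

\begin{proof}
  First we remove the discontinuities at the points~\(a_k\).  Let
  \(D_\varrho\) denote the open disk of radius~\(\varrho\) around~\(0\).
  Choose~\(\varrho\) so small that~\(c\) is the standard pattern on
  \(a_k+D_{4\varrho}\) and that the \(\Gamma\)-translates of these disks are
  disjoint from each other and from the sets~\(Z_j^i\).  Let \(S_e^+\) be an
  open sector slightly larger than the open sector~\(S_e\).  The three sets
  \[
  D_\varrho\cup(S_e^+\cap D_{2\varrho})\cup(S_e\cap D_{3\varrho}),
  \qquad e=1,2,3,
  \]
  cover~\(D_{3\varrho}\) except for the \emph{outer parts} of the rays, where
  \(\abs\xi\ge2\varrho\).  Choose smooth functions \(s_e\ge0\) subordinate
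  to this cover with \(\sum s_e^2=1\), and put \(s_0\defeq0\).

  Left multiplication by the quaternion
  \(s_1\mathbf i+s_2\mathbf j+s_3\mathbf k\) is an orthogonal
  \(4\times4\)-matrix whose \((k,i)\)-entry is \(\pm s_{k\oplus i}\).  Its
  diagonal vanishes.  On the four sites \(a_k+\xi\), let~\(p_{j_i}\) be the
  projection onto the \(i\)th column.  This column only involves the sites
  with \(k\neq i\), whose differences lie in~\(Q_{j_i}\).  For
  \(\abs\xi\ge2\varrho\) we recover the standard pattern.  Extend
  by~\(\Gamma\).  Then~\eqref{eq:conditions} still holds.

  Let~\(\Sigma_j'\) be~\(\Sigma_j\) without the inner parts of the rays.
  The removed parts cancel in~\(Y_j\).  The compact sets \(B^k\Sigma_j'\)
  are pairwise disjoint, and our kernels are smooth away from them.
  Near~\(\Sigma_j'\), only the colors \(0\) and~\(j\) occur.  The only links
  there join a site near an endpoint of~\(\Sigma_j'\) to the corresponding
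  site near the paired endpoint, since one of the functions~\(s_e\) vanishes
  near each outer ray.  The translation between paired endpoints lies in
  \(\Z m_j\) and locally preserves~\(\Sigma_j'\).

  Let~\(K_j\) be the union of \(Z_j^0\), \(Z_j^j\), and the closed
  \(\delta\)-neighborhood of~\(\Sigma_j'\) for a small \(\delta>0\).  The
  sets \(B^kK_j\) have disjoint neighborhoods, and no link
  leaves~\(K_j\).  It suffices to change \(p_0\) and~\(p_j\) near~\(K_j\),
  keeping their sum, and to extend by powers of~\(B\).

  Choose a fine triangulation of~\(Y_j\) that is invariant under
  \(\zeta\mapsto-\zeta\), such that this involution preserves no simplex of
  positive dimension.  For a closed simplex~\(\sigma\), let~\(F_\sigma\) be
  the finite set of its lifts to~\(\R^2\) that meet~\(K_j\).  These lifts
  extend to a small connected neighborhood of~\(\sigma\).  For~\(\zeta\) in
  this neighborhood, they define a subspace
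  \(H_\sigma(\zeta)\cong\C^{F_\sigma}\) of the \(\ell^2\)-space on the fiber
  over~\(\zeta\).  It contains all sites of~\(K_j\) in this fiber and is
  invariant under~\(p_0\), and \(p_0+p_j=1\) on it.

  Let \(n_\sigma(\zeta)\) be the rank of~\(p_0\) on \(H_\sigma(\zeta)\).  It
  is locally constant off the image of~\(\Sigma_j'\) and has the same jumps
  as~\(d_j\).  Hence
  \[
  r_\sigma\defeq n_\sigma(\zeta)-d_j(\zeta)
  \]
  is constant.  Lemma~\ref{lem:reservoirs}.(iii) yields
  \(0\le r_\sigma\le\abs{F_\sigma}\).  If~\(\sigma'\) is a face
  of~\(\sigma\), then near~\(\sigma'\) we have
  \(H_{\sigma'}\subseteq H_\sigma\), and~\(p_0\) is smooth of rank
  \(r_\sigma-r_{\sigma'}\) on the orthogonal complement.

  By induction on \(\dim\sigma\), we replace~\(p_0\) on~\(H_\sigma\) by a
  smooth projection of rank~\(r_\sigma\) near~\(\sigma\).  Near a vertex, we
  take a constant one.  In general, the earlier choices, completed by the
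  old~\(p_0\), define a smooth map from a neighborhood of \(\partial\sigma\)
  to the Grassmannian of \(r_\sigma\)-planes in \(\C^{F_\sigma}\).  Complex
  Grassmannians are connected and simply connected, and
  \(\dim\sigma\le2\).  So after shrinking this neighborhood, the map extends
  smoothly to a neighborhood of~\(\sigma\).  On~\(-\sigma\), we take the
  reflected complex conjugate extension.  At the two fixed vertices, we
  choose a subspace that is invariant under the corresponding antiunitary
  involution.  Only finitely many~\(F_\sigma\) are non-empty.  The new
  projection~\(p_0\) and its complement~\(p_j\) are smooth near~\(K_j\), and
  their new links lie in \(\Z m_j\subseteq Q_0\cap Q_j\).
\end{proof}

By~\eqref{eq:conditions}, the pull-back of~\([p_0]\) along
\(\xi\mapsto-\xi\) is the complex conjugate bundle.  This map has degree one
on the \(2\)-torus.  Hence the first Chern class of~\([p_0]\) vanishes,
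and~\([p_0]\) is trivial.  Proposition~\ref{pro:to_wavelet} provides a Meyer
wavelet.  Together with Propositions \ref{pro:winding}
and~\ref{pro:weight}, this completes the proof of Theorem~\ref{thm:main}.

\section{Examples}
\label{sec:examples}

\subsection{Diagonal dilations}

\begin{prop}
  \label{pro:diagonal}
  Let~\(A\) be diagonal with entries \(\lambda_1,\dotsc,\lambda_n\), where
  \(n\ge2\).  The following are equivalent:
  \begin{itemize}
  \item \(A\) has a Meyer wavelet;
  \item \(A\) has a regular wavelet;
  \item there are positive integers \(\nu_1,\dotsc,\nu_n\) with greatest
    common divisor~\(1\) such that \(\lambda_i^{\nu_i}\in\Q\) for all~\(i\).
  \end{itemize}
\end{prop}

\begin{proof}
  The space \(Q_0\cap Q_j\) is spanned by the basis vectors~\(e_i\) with
  \(\lambda_i^j\in\Q\).  Now use Proposition~\ref{pro:necessary} and
  Theorem~\ref{thm:power}.
\end{proof}

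In particular, the diagonal matrix with entries \(\sqrt2,2,\dotsc,2\) has a
Meyer wavelet for every \(n\ge2\).  This answers question~(I).

\subsection{Cubic dilations}
\label{sec:cubic}

Let \(n=2\), and let~\(B\) be the companion matrix of a real quadratic
polynomial, so that \(Be_1=e_2\).  Then \(1\in J\).

\begin{prop}
  \label{pro:cubic}
  Assume that \(\det B>0\), that no positive power of~\(B\) is rational,
  and that the minimal polynomial of~\(B\) over~\(\Q\) is
  \(t^3+c_2t^2+c_1t+c_0\) with \(c_1c_2\neq0\).  Then~\(A\) has a Meyer
  wavelet if and only if
  \begin{equation}
    \label{eq:cubic}
    1-c_1+c_0c_2-c_0^2\neq0.
  \end{equation}
\end{prop}

\begin{proof}
  Here \(M=\Q[B]e_1\) has dimension three, and
  \(v_j=B^je_1\wedge B^{j+1}e_1\).  The vectors \(v_0,v_1,v_2\) form a basis
  of \(\bigwedge^2M\) because \(c_0\neq0\).  The Cayley--Hamilton Theorem on
  \(\bigwedge^2M\) gives
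  \[
  v_{j+3}-c_1v_{j+2}+c_0c_2v_{j+1}-c_0^2v_j=0.
  \]
  All four coefficients are non-zero.  So \(Q_0,\dotsc,Q_3\) come from a
  tetrahedron, whose weight is non-zero exactly if~\eqref{eq:cubic} holds.
  If~\eqref{eq:cubic} fails, then the linear functional with value~\(1\) on
  \(v_0,v_1,v_2\) has value~\(1\) on all~\(v_j\).  Then all weights vanish
  by~\eqref{eq:weight}.  Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{exmp}
  Let the eigenvalues of~\(B\) be the two non-real roots of
  \(t^3+t^2+t-1\).  Then \(\det B\approx1.839\) is an algebraic unit, so
  none of its positive powers is rational.  The left hand side
  of~\eqref{eq:cubic} is~\(-2\).  Hence there is a Meyer wavelet.
\end{exmp}

\begin{exmp}
  Let \(\phi=(1+\sqrt5)/2\) and consider
  \[
  A_\mu=\begin{pmatrix}0&1\\-2\mu&2+\mu\end{pmatrix},
  \]
  with eigenvalues \(2\) and~\(\mu\).  For \(\mu=\phi\) and \(\mu=\phi^2\),
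  no positive power of the determinant is rational.  The minimal polynomials
  are \(t^3-3t^2+t+2\) and \(t^3-5t^2+7t-2\), and the left hand side
  of~\eqref{eq:cubic} is \(-10\) and~\(0\), respectively.  Thus \(A_\phi\)
  has a Meyer wavelet and \(A_{\phi^2}\) has none.
\end{exmp}

\end{document}
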